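\documentclass[oneside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Condition}
\newtheorem{nota}[thm]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{On the Landau--Dykhne Formula for Transitions into the Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A particle bound in a slowly and analytically varying potential escapes with exponentially small probability if its energy level stays below the continuous spectrum. We determine the exponent and the prefactor of this probability, and the outgoing momentum amplitude, for Schr\"odinger operators with short range potentials in dimension $d\ge3$. They are governed by the complex time at which the level reaches the threshold. As for two-level systems, a condition in the complex time plane is needed. We prove that it holds for close nondegenerate approaches to a threshold resonance in $d=3$, and for wells of arbitrary shape with Lorentzian modulation of the depth. Formal derivations go back to Chaplik \cite{chaplik} in 1963 and Solov'ev \cite{sol76} in 1976, while the rigorous results have been upper bounds.
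\end{abstract}

\tableofcontents

\section{Introduction}

By the adiabatic theorem a bound particle stays bound if the potential changes slowly and the energy level keeps away from the rest of the spectrum. We ask for the probability that it escapes nevertheless. For transitions between two discrete levels the answer is the Landau--Zener--Dykhne formula \cite{dykhne}, which involves the complex time at which the levels cross. When the nearest part of the spectrum is the continuum, as for electron detachment in slow collisions, there is no second level. This case was taken up by Chaplik \cite{chaplik}, by Demkov \cite{demkov} and Devdariani \cite{devd} for zero range potentials, and by Solov'ev \cite{sol76,sol89} and Tolstikhin \cite{tolst} for general potentials. These authors obtain asymptotic formulas for the ejected particles by formal arguments or in special models.

On the mathematical side, exponential upper bounds hold for very general analytic Hamiltonians with a gap. They are due to Joye and Pfister \cite{jp91}, Nenciu \cite{nenciu} and Martinez \cite{martinez}, among others. Asymptotic formulas have been proved for two levels \cite{jkp,joye94,bt}, for finitely many levels \cite{joye97}, and for two levels well separated from the remaining spectrum \cite{jp93}; see the review \cite{hjrev}. Those proofs rest on a finite system of ordinary differential equations, and no such system is available when the neighbour of the level is the edge of the continuum. For that case we know of no earlier proof of the exact exponent or of the prefactor for a general class of potentials. Both are obtained here.

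Consider in $L^2(\R^d)$ the equation
\begin{equation}\label{schr}
i\eps\partial_s\psi(s)=H(s)\psi(s),\qquad H(s)=-\Delta+V(s,x),
\end{equation}
where $V$ is analytic in the macroscopic time $s$ and has the same limit as $s\to\pm\infty$. The particle starts in the highest bound state. Its energy $e(s)=-\kappa(s)^2$ rises to a maximum $e_0<0$ at $s=0$ and returns.

It helps to think of ionization as tunnelling in the energy variable. An energy $E>e_0$ is not attained at any real time, but it is attained at a complex time $\sigma(E)$. The amplitude of the wavefunction decays in $E$ at the rate $\im\sigma(E)/\eps$. At $s_*=\sigma(0)$ the level reaches the threshold, and the part of the amplitude which gets beyond it is radiated. For $d=3$ the outcome is
\begin{equation}\label{intro}
P(\eps)\sim\frac{\sqrt{\pi\eps}}{(2\im s_*)^{3/2}\,|\kappa'(s_*)|}\,
\exp\Big(-\frac2\eps\im\int_0^{s_*}\kappa(s)^2\,ds\Big).
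\end{equation}
Like Dykhne's formula, this depends on the energy curve alone.

Two obstacles have to be overcome. One cannot simply continue (\ref{schr}) to $s_*$, since in the direction of positive imaginary time it is a backward heat equation. Moreover, the relevant energies lie within $O(\eps)$ of the threshold, where the resolvent is not smooth, so that a WKB expansion is not available. We work instead with real energies, and we use only that the weighted resolvent has an integrable derivative.

The hypotheses matter. We treat the highest level of a short range potential, so Coulomb tails and ladders of intermediate levels are not covered. We also assume that no other complex time overtakes $\sigma(E)$. This plays the role of the hypothesis on Stokes lines in \cite{jkp}, and we verify it for two classes of potentials.

Section \ref{result} contains the statements and Section \ref{skeleton} an outline of the proof.

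\section{The Result}\label{result}

\begin{nota}
Fix $d\ge3$, $\beta>d$ and $\alpha,b>0$. Let $\Sigma=\{s\in\mathbb C:|\im s|<b\}$ and $\rho(x)=(1+x^2)^{-\beta/4}$, so that $\rho\in L^2=L^2(\R^d)$. We use the \emph{bilinear} pairing $(f,g)=\int fg\,dx$, and $^T$ denotes the corresponding transpose. The value $s=\infty$ stands for the common limit at $\pm\infty$, and $H_\infty=H(\infty)$. Put
\begin{gather*}
\V(s)=\rho^{-2}V(s,\cdot),\qquad \W(s)=\V(s)-\V(\infty),\\
G_0(E)=\rho(-\Delta-E-i0)^{-1}\rho,\qquad M(s,E)=1+G_0(E)\V(s).
\end{gather*}
The letters $C,c$ denote positive constants independent of $\eps$.
\end{nota}

\begin{defn}[Transition Points]
We call $s\in\Sigma\cup\{\infty\}$ a \emph{transition point} for the energy $E\in\R$ if $M(s,E)$ is not invertible, that is, if
\begin{equation}\label{LS}
u=-(-\Delta-E-i0)^{-1}V(s)u
\end{equation}
has a solution with $0\ne\rho u\in L^2$. A finite transition point is \emph{simple} if $u$ is unique up to a factor and $\int\partial_sV(s,x)\,u(x)^2dx\ne0$.
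\end{defn}

For $E<0$ this means that $E$ is an eigenvalue of $H(s)$. For $E>0$ the function $u$ is a purely outgoing solution of $H(s)u=Eu$.

\begin{con}\label{cond}
\begin{itemize}
\item[(i)] $\V:\Sigma\to L^\infty$ is holomorphic, real for real $s$, and $\|\W(s)\|_\infty\le C(1+|s|)^{-1-\alpha}$ on $\Sigma$.
\item[(ii)] No $s\in\R\cup\{\infty\}$ is a transition point for $E=0$. For these $s$ the operator $H(s)$ has negative eigenvalues, and the largest one, $e(s)$, is simple. The maximum $e_0$ of $e$ on $\R\cup\{\infty\}$ is attained only at $s=0$, and $e''(0)<0$.
\item[(iii)] There is $\overline E\ge0$ with the following property. For each $E\in(e_0,\overline E]$, among the transition points with $0\le\im s<b$ there is exactly one, $\sigma(E)$, of least imaginary part, and it is simple.
\end{itemize}
\end{con}

For the total probability, $\overline E=0$ suffices. Lemma \ref{curve} shows that (iii) persists up to $\overline E+2\delta$ for some $\delta>0$, that $\sigma$ is continuous, and that $\sigma(E)\to0$ as $E\downarrow e_0$. Let $u_E$ be the solution of (\ref{LS}) at $s=\sigma(E)$, chosen continuously in $E$ with
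\begin{equation}\label{normal}
\int\partial_sV(\sigma(E),x)\,u_E(x)^2\,dx=1 .
\end{equation}
Define
\[
y(E)=\im\sigma(E)>0,\qquad S(E)=\int_{e_0}^E\sigma(E')\,dE',\qquad A(E)=\im S(E).
\]

Let $\phi_\infty$ be a real normalized eigenfunction of $H_\infty$ for $e(\infty)$. Let $\psi$ be the solution of (\ref{schr}) with $e^{iH_\infty s/\eps}\psi(s)\to\phi_\infty$ as $s\to-\infty$, and set
\[
\Psi=\lim_{s\to+\infty}e^{iH_\infty s/\eps}\psi(s),\qquad
P(\eps)=\|1_{[0,\infty)}(H_\infty)\Psi\|^2 .
\]
Both $\psi$ and $\Psi$ exist by (i). Let $\Omega_+$ be the strong limit of $e^{iH_\infty t}e^{i\Delta t}$ as $t\to+\infty$. The outgoing momentum amplitude $a_\eps$ is the unitary Fourier transform of $\Omega_+^*\Psi$. By asymptotic completeness $P(\eps)=\int|a_\eps(k)|^2dk$.

\begin{thm}[Outgoing Amplitude]\label{main}
Assume Condition \ref{cond}. There are numbers $\zeta_\eps$ of modulus one such that, as $\eps\to0$, uniformly for $E=k^2\le\overline E+\delta$,
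\[
a_\eps(k)=\zeta_\eps\sqrt{\frac{2\pi}\eps}\;\frac{e^{iS(E)/\eps}}{(2\pi)^{d/2}}
\Big(\int e^{-ik\cdot x}\,V(\sigma(E),x)\,u_E(x)\,dx+o(1)\Big).
\]
In particular, in this range the energy distribution of the ejected particle is
\begin{equation}\label{spectrum}
\frac{dP}{dE}=\frac2\eps\,e^{-2A(E)/\eps}\Big(\int\im V(\sigma(E),x)\,|u_E(x)|^2dx+o(1)\Big).
\end{equation}
\end{thm}

\begin{cor}[Ionization Probability]\label{total}
Assume Condition \ref{cond}. Put $s_*=\sigma(0)$, $y_*=\im s_*$ and $Q_*=\int V(s_*,x)u_0(x)\,dx$. Then
\begin{equation}\label{Pd}
P(\eps)=\frac{2\pi}{\eps}\Big(\frac{\eps}{8\pi y_*}\Big)^{d/2}e^{-2A(0)/\eps}\,\big(|Q_*|^2+o(1)\big).
\end{equation}
If $Q_*\ne0$, the law of $k/\sqrt\eps$, conditioned on ionization, converges in total variation to the Gaussian law with density proportional to $e^{-2y_*k^2}$. For $d=3$,
\begin{equation}\label{Q3}
Q_*^2=-4\pi\,\frac{d}{d\kappa}\sigma(-\kappa^2)\Big|_{\kappa=0+}.
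\end{equation}
\end{cor}

Integration by parts along the curve $\sigma$ gives $A(0)=\im\int_0^{s_*}\kappa^2ds$. Thus for $Q_*\ne0$, formulas (\ref{Pd}) and (\ref{Q3}) give (\ref{intro}), where $\kappa'(s_*)$ is the derivative along the curve.

The next two propositions verify Condition \ref{cond} (iii) and $Q_*\neq0$. The first is the counterpart of the avoided crossing regime of \cite{joye94}. Apart from analyticity, its hypotheses concern real times only.

\begin{prop}[Close Approach to the Threshold]\label{LZ}
Let $d=3$. Let $V^\lambda$, $\lambda\in[0,1]$, satisfy Condition \ref{cond} (i) with common constants, and let $\V^\lambda(s)\in L^\infty$ be continuous in $\lambda$, uniformly in $s\in\Sigma$. Assume:
\begin{itemize}
\item[(a)] For $\lambda>0$ Condition \ref{cond} (ii) holds with $e=-\kappa_\lambda^2$, $\kappa_\lambda>0$. As $\lambda\to0$ we have $\kappa_0:=\kappa_\lambda(0)\to0$ and $\kappa_\lambda''(0)\to2c_2>0$.
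\item[(b)] For $\lambda=0$, the only transition point for $E=0$ in $\R\cup\{\infty\}$ is $s=0$. There the solution $u$ of (\ref{LS}) is unique up to a factor, and $\int V^0(0,x)u\,dx\ne0$.
\end{itemize}
Then for every sufficiently small fixed $\lambda>0$, Condition \ref{cond} (iii) holds with $\overline E=0$, and $P(\eps)\sim B_\lambda\sqrt\eps\,e^{-2A_\lambda/\eps}$ as $\eps\to0$. As $\lambda\to0$ the constants satisfy
\[
A_\lambda\sim\frac8{15}\,c_2^{-1/2}\kappa_0^{5/2},\qquad
B_\lambda\sim\sqrt{\frac\pi{32}}\;c_2^{1/4}\kappa_0^{-5/4}.
\]
\end{prop}

\begin{prop}[Wells of Varying Depth]\label{well}
Let $d\ge3$, $0\le U\le C\rho^2$, $\mu_0>0$ and
\[
V(s,x)=-\Big(1-\frac{\mu_0}{1+s^2}\Big)U(x).
\]
For $E\le0$ let $\nu_1(E)\ge\nu_2(E)\ge\dots$ be the eigenvalues of $U^{1/2}(-\Delta-E)^{-1}U^{1/2}$. Assume $\nu_2(0)<1<(1-\mu_0)\nu_1(0)$, that is, the well has one bound state and no threshold state at all real times. Then Condition \ref{cond} holds with $\overline E=0$, we have $Q_*\ne0$, and
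\[
\sigma(E)=i\Big(1-\frac{\mu_0\,\nu_1(E)}{\nu_1(E)-1}\Big)^{1/2},\qquad e_0<E\le0 .
\]
\end{prop}

No smallness of the gap or of $\mu_0$ is required in Proposition \ref{well}.

\section{Skeleton of the Proof}\label{skeleton}

The object to be controlled is the $L^2$-valued function
\begin{equation}\label{defg}
g(\xi)=(2\pi\eps)^{-1/2}\int_\R e^{i\xi s}\,\W(s)\rho\psi(s)\,ds ,
\end{equation}
where $\eps\xi$ is the energy. It determines $a_\eps$. The proof has two parts.
\begin{enumerate}
\item[(1)] We bound $g$ from above with almost the right exponent.
\begin{enumerate}
\item[(1.1)] Section \ref{sectp} shows that $\sigma(E)$ and $\rho u_E$ have integrable derivatives across the threshold.
\item[(1.2)] Section \ref{seceq} derives an integral equation for $g$. It is a convolution equation with a slowly varying coefficient.
\item[(1.3)] Section \ref{secdecay} deduces that $g$ decays at every rate below $y(E)$.
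\end{enumerate}
\item[(2)] We find the leading term of $g$.
\begin{enumerate}
\item[(2.1)] At one energy slightly above $e_0$, $g$ is still larger than the error of the superadiabatic approximation, and Laplace's method applies (Section \ref{secstart}).
\item[(2.2)] Near a given $\xi_0$ we freeze the coefficients at their values at $\xi_0$. The frozen equation has only one relevant solution, so $g$ is described by a scalar amplitude $\gamma(\xi_0)$ (Section \ref{secfrozen}).
\item[(2.3)] The errors of this description add up to order one over the range of $\xi$, which has length of order $1/\eps$. However, $\gamma$ is close to a bilinear flux, and in the change of that flux the first order errors cancel because of (\ref{normal}) (Section \ref{secflux}).
\item[(2.4)] Hence $\gamma$ is asymptotically constant, up to and beyond the threshold (Section \ref{secend}).
\end{enumerate}
\end{enumerate}
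Section \ref{secprop} proves the two propositions.

Several of the tools are known. The energy representation and the function $\sigma(E)$ belong to the formal theory \cite{demkov,sol76}. Exponential weights in the variable dual to time were used for upper bounds by Martinez \cite{martinez}. Step (2.1) uses optimal truncation as in \cite{nenciu,hj02}. Pickl and D\"urr \cite{pd} freeze the operator at the point of observation, and they reach a threshold using only an integrable derivative of the eigenvector. They do so in the time variable, and we use both devices in the energy variable. The flux in (2.3) is an analogue of the bilinear form of the theory of delay equations \cite{hale}.

\section{Transition Points}\label{sectp}

Condition \ref{cond} is assumed from here to the end of Section \ref{secproof}.

\begin{lem}[Resolvent Properties]\label{res}
\begin{itemize}
\item[(a)] $\rho(-\Delta-z)^{-1}\rho$ extends from $\im z>0$ to a norm continuous function on $\im z\ge0$, with compact values, which vanishes at infinity. Its boundary value $G_0(E)$ is a $C^1$ function of $|E|^{1/2}$ on each of the half lines $E\ge0$ and $E\le0$.
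\item[(b)] $M(s,E)$ is invertible for $s\in\R\cup\{\infty\}$ and $E>e(s)$.
\item[(c)] $G(z)=\rho(H_\infty-z)^{-1}\rho$ extends continuously to $\im z\ge0$ minus the negative eigenvalues of $H_\infty$, and vanishes at infinity. We have $G^T=G$ and
\[
G(E)=M(\infty,E)^{-1}G_0(E),\qquad M(s,E)=M(\infty,E)\big(1+G(E)\W(s)\big).
\]
\item[(d)] $\Omega_+\Omega_+^*=1_{[0,\infty)}(H_\infty)$. For $h\in L^2$ the Fourier transform of $\Omega_+^*\rho h$ is
\[
(2\pi)^{-d/2}\big(\rho e^{-ik\cdot x},\,(1+\V(\infty)G_0(k^2))^{-1}h\big).
\]
\end{itemize}
\end{lem}

\begin{proof}
Away from $z=0$, the first sentence of (a) is the limiting absorption principle with its high energy bound \cite{agmon}. With $n=d/2-1$, the convolution kernel of $(-\Delta-k^2)^{-1}$ is a constant times $|x|^{2-d}t^nH^{(1)}_n(t)$, where $t=k|x|$. Since $(t^nH_n^{(1)})'=t^nH^{(1)}_{n-1}$, its $k$-derivative is continuous in the closed first quadrant. For bounded $k$ this derivative is at most
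\[
C|x|^{3-d}(1+|x|)^{(d-3)/2}\le C(1+|x|^{3-d}).
\]
Use Young's inequality for the part $|x|<1$ of the kernel, and the Hilbert--Schmidt norm and $\rho\in L^2$ for the rest. Dominated convergence then gives the $C^1$ property in $k$, which completes (a).

Part (b) follows from the definition of $e(s)$ for $E<0$ and from Condition \ref{cond} (ii) for $E=0$. For $E>0$ and a real short range potential, $M$ fails to be invertible only at eigenvalues \cite{agmon}, and there are no positive eigenvalues by Kato's theorem \cite[Theorem XIII.58]{rs}. Part (c) follows from (a), (b) and the resolvent identity. Part (d) is asymptotic completeness and the eigenfunction expansion for short range potentials \cite{agmon}.
\end{proof}

For $E>e_0$ put $T(s,E)=1+\W(s)G(E)$. By (c) it is invertible exactly when $M(s,E)$ is, and then
\begin{equation}\label{Tinv}
T(s,E)^{-1}=1-\W(s)M(s,E)^{-1}G_0(E).
\end{equation}

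\begin{lem}[Scalar Reduction]\label{grushin}
Suppose the kernel of $M$ is one-dimensional at some point $(s_1,E_1)\in\Sigma\times\R$. Near this point there are a scalar function $D$ and a vector function $\ell\neq0$, as regular as $M$ in all parameters, with the following properties.
\begin{itemize}
\item[(a)] $M$ fails to be invertible exactly where $D=0$, and there $\ell$ spans its kernel.
\item[(b)] A transition point is simple if and only if $\partial_sD\ne0$. In that case $M(\cdot,E)^{-1}$ has a simple pole there, whose residue has range in $\mathbb C\ell$.
\item[(c)] For $d=3$ and $E=-\kappa^2$, at a zero of $D$ with $\kappa=0$ the pair $(\partial_sD,\partial_\kappa D)$ is a nonzero multiple of $\big((\ell,\V'\ell),\ (\rho,\V\ell)^2/4\pi\big)$.
\end{itemize}
\end{lem}

\begin{proof}
This is a Grushin reduction. The operator $M$ is Fredholm of index zero, and $M\ell=0$ implies $M^T\V\ell=0$. Let $\ell_1$ span the kernel at the given point. Then $\V\ell_1\ne0$, and the range of $M$ there is $\{h:(\V\ell_1,h)=0\}$. Choose $f_1,f_2$ with $(\V\ell_1,f_1)=(f_2,\ell_1)=1$. The map $(h,z)\mapsto(Mh-zf_1,(f_2,h))$ on $L^2\oplus\mathbb C$ is invertible at the given point, hence nearby. Let $(\ell,D)$ be the preimage of $(0,1)$. This gives (a).

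If $(h_0,z_0)$ is the preimage of $(h,0)$ and $D\ne0$, then $M^{-1}h=h_0-z_0D^{-1}\ell$. Differentiating $M\ell=Df_1$ at a zero of $D$ gives
\[
(\V\ell,(\partial M)\ell)=(\V\ell,f_1)\,\partial D .
\]
Now $(\V\ell,(\partial_sM)\ell)=(G_0\V\ell,\V'\ell)=-(\ell,\V'\ell)$, which proves (b). For $d=3$ the operator $\partial_\kappa G_0$ at $\kappa=0$ has the kernel $-\rho(x)\rho(x')/4\pi$, which proves (c).
\end{proof}

We also need the bound state at nearly real times. By Condition \ref{cond} (ii) and compactness, there is an interval $[-c,0)$ free of eigenvalues of all $H(s)$, $s\in\R\cup\{\infty\}$. So $e$ is continuous and uniformly isolated in the spectrum. Analytic perturbation theory \cite{kato} gives $0<a<\min(1,b/4)$ such that on $|\im s|\le2a$ the eigenvalue $e(s)$, an eigenfunction $\phi(s)$ and the reduced resolvent $R(s)$ are holomorphic and bounded. We obtain $\phi$ from $\phi_\infty$ by Kato's parallel transport from $-\infty$. Since $H^T=H$,
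\begin{equation}\label{phi}
(\phi,\phi)=1,\qquad e'=(\phi,\partial_sV\phi),\qquad\|\phi'(s)\|\le C(1+|s|)^{-1-\alpha}.
\end{equation}

\begin{lem}[The Curve $\sigma$]\label{curve}
There is $\delta>0$ such that Condition \ref{cond} (iii) holds up to $E_+=\overline E+2\delta$, and the following is true.
\begin{itemize}
\item[(a)] As $E\downarrow e_0$ we have $\sigma(E)\to0$, and $e(\sigma(E))=E$ for $E$ near $e_0$. Moreover $\bar y:=\sup_{(e_0,E_+]}y<b$.
\item[(b)] On $(e_0,E_+]$ the functions $\sigma(E)$, $\ell(E):=\rho u_E$ and $G(E)$ are continuous. They are $C^1$ for $E\ne0$, with derivatives $O(|E|^{-1/2})$ near $E=0$.
\item[(c)] For compact $J\subset(e_0,E_+]$ and all small $\eta>0$, the point $\sigma(E)$ is the only transition point with $|\im s-y(E)|\le3\eta$, for every $E\in J$.
\end{itemize}
\end{lem}

\begin{proof}
Let $E'\in(e_0,\overline E]$. By Lemma \ref{grushin} and the implicit function theorem, for $E$ near $E'$ there is exactly one transition point near $\sigma(E')$. It is simple and has the same regularity in $E$ as $G_0$.

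For $E$ near $E'$ all transition points lie in a bounded set, because $\W\to0$ at infinity. Limits of transition points are transition points. Hence, for small $c$ and $E$ near $E'$, there is no further transition point with $0\le\im s\le y(E')+c$. This proves the extension of (iii), part (b), and by compactness part (c). The normalization (\ref{normal}) only requires a continuous square root of a nonvanishing function. Note that $y>0$ by Lemma \ref{res} (b).

For $E$ slightly above $e_0$, the equation $e(s)=E$ has a solution close to $i(2(E-e_0)/|e''(0)|)^{1/2}$. So $y(E)\to0$ as $E\downarrow e_0$. Every limit point of $\sigma(E)$ in $\R\cup\{\infty\}$ is a time at which $e_0$ is an eigenvalue, and is therefore $0$. For $s$ near $0$, the only eigenvalue of $H(s)$ near $e_0$ is $e(s)$. This proves (a).
\end{proof}

With $r(E):=\W(\sigma(E))\ell(E)$ we have
\begin{equation}\label{lr}
G(E)r(E)=-\ell(E),\qquad\big(\ell(E),\W'(\sigma(E))\ell(E)\big)=1 .
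\end{equation}
In particular $r(E)\ne0$. We write $b_1=b-\bar y>0$.

\section{The Equation in the Energy Variable}\label{seceq}

The function $g$ of (\ref{defg}) is continuous and square integrable, and $\|g(\xi)\|\le C\eps^{-1/2}$. Put $w(t)=(2\pi)^{-1}\int e^{its}\W(s)\,ds$. Shifting the contour gives
\begin{equation}\label{w}
\|w(t)\|\le Ce^{-b|t|},\qquad\W(s)=\int e^{-its}w(t)\,dt\quad(s\in\Sigma).
\end{equation}
Choose $\chi\in C_c^\infty((-\infty,e_0))$ equal to $1$ near the eigenvalues of $H_\infty$, and put $\Gamma=(1-\chi)G$. Then $\Gamma$ is continuous on $\R$, vanishes at $\pm\infty$, and equals $G$ on $[e_0,\infty)$.

\begin{lem}[Integral Equation]\label{inteq}
For all $\xi\in\R$,
\begin{equation}\label{eq}
g(\xi)+\int w(\xi-\xi')\,\Gamma(\eps\xi')\,g(\xi')\,d\xi'=f(\xi),
\end{equation}
where $\|f(\xi)\|\le C\eps^{-1/2}e^{-b(\xi-e_0/\eps)_+}$.
\end{lem}

\begin{proof}
Write $\mathcal F$ for the transform in (\ref{defg}), so that $g=\mathcal F(\W\rho\psi)$. By Duhamel's formula, $\rho\psi(s)$ is the bounded pointwise limit as $\nu\downarrow0$ of
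\[
\rho\phi_\infty e^{-ie(\infty)s/\eps}-\frac i\eps\int_{-\infty}^s\rho\,e^{-i(H_\infty-i\nu)(s-s')/\eps}\rho\;\W(s')\rho\psi(s')\,ds' .
\]
The transform of the first term is supported at $\eps\xi=e(\infty)$. That of the second is $-G(\eps\xi+i\nu)g(\xi)$. Multiply by $1-\chi(\eps\xi)$ and use Lemma \ref{res} (c). With $h=\chi(i\eps\partial_s)\rho\psi$ we get
\[
\mathcal F(\rho\psi-h)(\xi)=-\Gamma(\eps\xi)g(\xi).
\]
Under $\mathcal F$, multiplication by $\W$ becomes convolution with $w$. This gives (\ref{eq}) with $f=\mathcal F(\W h)$.

The function $h$ is entire, and $h(\cdot+iy)=\chi_y(i\eps\partial_s)\rho\psi$ with $\chi_y(E)=\chi(E)e^{Ey/\eps}$. For $y\ge0$ the norm of this multiplier on bounded functions is at most $C\|\chi_y\|_{H^1}\le Ce^{e_0y/\eps}$, because the support of $\chi$ lies strictly below $e_0$. Shifting the integral defining $f$ to $\im s=y\in[0,b)$ yields
\[
\|f(\xi)\|\le C\eps^{-1/2}e^{-y(\xi-e_0/\eps)},
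\]
with $C$ independent of $y$. Take $y=0$ or let $y\uparrow b$.
\end{proof}

\section{Decay Estimates}\label{secdecay}

Extend $A$ to $\R$ by $0$ below $e_0$ and by $A(E_+)$ above $E_+$. The extension has Lipschitz constant $\bar y$.

\begin{lem}[Decay with Almost the Right Exponent]\label{agmon}
For every $\theta>0$ there is $C_\theta$ such that for small $\eps$
\begin{align}
\|g(\xi)\|&\le C_\theta\,e^{(\theta-A(\eps\xi))/\eps}\qquad(\xi\in\R),\label{ag1}\\
\int_{\delta/\eps}^\infty\|g(\xi)\|^2d\xi&\le C_\theta\,e^{2(\theta-A(\delta))/\eps}.\label{ag2}
\end{align}
\end{lem}

\begin{proof}
Choose a continuous $p\ge0$, with support in an interval $[E_c,E_+]$ where $E_c>e_0$, such that $p<y$ on $(e_0,E_+]$ and $\int_{e_0}^{E_+}(y-p)\le\theta/2$. Let $\Phi(E)=\int_{-\infty}^Ep$, so that $A-\theta/2\le\Phi\le A$.

Since $\Phi$ is bounded, $v(\xi)=e^{\Phi(\eps\xi)/\eps}g(\xi)$ is bounded. It solves $v+Kv=F$, where $\|F\|_\infty\le C\eps^{-1/2}$ and $K$ has the kernel
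\[
K(\xi,\xi')=w(\xi-\xi')\exp\Big(\int_{\xi'}^\xi p(\eps\tau)\,d\tau\Big)\Gamma(\eps\xi').
\]
Fix $\xi_0$ with $E=\eps\xi_0\ge E_c$. The frozen kernel $K_E(t)=w(t)e^{p(E)t}\Gamma(E)$ satisfies
\[
1+\int e^{-izt}K_E(t)\,dt=T(z+ip(E),E).
\]
This operator is invertible for real $z$, by Condition \ref{cond} (iii) if $E\le E_+$ and by Lemma \ref{res} (b) otherwise. It tends to $1$ as $z\to\infty$ or $E\to\infty$. By compactness its inverse is bounded on a strip $|\im z|\le c$, uniformly in $E\ge E_c$. On that strip $T^{-1}-1=O((1+|z|)^{-1-\alpha})$. Therefore the inverse of $1+K_E*$ is $1+\Lambda_E*$, with $\|\Lambda_E(t)\|\le Ce^{-c|t|}$.

Let $\varpi$ be a bounded modulus of continuity for $p$ and $\Gamma$. With $t=\xi-\xi'$,
\[
\|K(\xi,\xi')-K_E(t)\|\le C(1+|t|)e^{-b_1|t|}\,\varpi\big(\eps|\xi-\xi_0|+\eps|t|\big).
\]
Evaluate the identity $v=(1+\Lambda_E*)(F+K_E*v-Kv)$ at $\xi_0$. By dominated convergence,
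\[
\|v(\xi_0)\|\le C\eps^{-1/2}+o(1)\|v\|_\infty
\]
uniformly in $\xi_0\ge E_c/\eps$. For $\xi_0<E_c/\eps$ we have $v=g$. Hence $\|v\|_\infty\le C\eps^{-1/2}$, and (\ref{ag1}) follows.

For (\ref{ag2}) choose $L>E_+$ with $\|w\|_{L^1}\sup_{E\ge L}\|\Gamma(E)\|\le1/2$. For $\xi\ge L/\eps$, the bounds on $v$ and $f$ give
\[
\|f(\xi)\|+\int_{-\infty}^{L/\eps}\|w(\xi-\xi')\Gamma(\eps\xi')g(\xi')\|\,d\xi'
\le C\eps^{-1/2}e^{-\Phi(L)/\eps}e^{-b(\xi-L/\eps)} .
\]
By (\ref{eq}) and Young's inequality, $\int_{L/\eps}^\infty\|g\|^2\le C\eps^{-1}e^{-2\Phi(L)/\eps}$. On $[\delta/\eps,L/\eps]$ use the bound on $v$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{total}}\label{secproof}

\subsection{Control of $g$ Slightly Above $e_0$}\label{secstart}

The following form of the exponential adiabatic theorem is proved in the Appendix.

\begin{lem}[Superadiabatic State]\label{super}
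There are $c_0>0$, numbers $\zeta'_\eps$ of modulus one, and holomorphic functions $\phi^\eps$ on $|\im s|\le a$ with $\sup\|\phi^\eps-\phi\|\le C\eps$, such that
\[
\sup_{s\in\R}\Big\|\psi(s)-\zeta'_\eps\exp\Big(-\frac i\eps\int_0^se\Big)\phi^\eps(s)\Big\|\le Ce^{-c_0/\eps}.
\]
\end{lem}

\begin{lem}[Initial Value]\label{start}
There are $E_1\in(e_0,0)$ and numbers $\zeta''_\eps$ of modulus one such that
\[
g(E_1/\eps)=\zeta_\eps''\,e^{iS(E_1)/\eps}\big(r(E_1)+o(1)\big).
\]
\end{lem}

\begin{proof}
For $0<y\le a$ let $e_y(x)=y^{-1}\int_0^y\re e(x+it)\,dt$. Then $e_y'(x)=y^{-1}\im e(x+iy)$. As $y\to0$, we have $e_y\to e$ uniformly on $\R$, together with two derivatives. So for small $y$ the function $e_y$ has a single critical point in a fixed neighbourhood of $0$. This point is a nondegenerate global maximum, and outside each of its neighbourhoods $e_y$ stays a positive amount below the maximal value.

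Fix $E_1$ so close to $e_0$ that this applies to $y=y(E_1)$, that $\re\sigma(E_1)$ lies in the fixed neighbourhood, and that $A(E_1)<c_0$. Write $\sigma=\sigma(E_1)$. Since $e(\sigma)=E_1$ is real, the maximum of $e_y$ is at $x=\re\sigma$.

Put $\Theta(s)=E_1s-\int_0^se$. By Lemma \ref{super} and a shift of the contour,
\[
g(E_1/\eps)=\frac{\zeta_\eps'}{\sqrt{2\pi\eps}}\int_{\im s=y}e^{i\Theta(s)/\eps}\,\W(s)\rho\phi^\eps(s)\,ds+O(\eps^{-1/2}e^{-c_0/\eps}).
\]
On the contour, $\im\Theta(x+iy)=y(E_1-e_y(x))$. This has a nondegenerate global minimum at $\sigma$, where $\Theta'=0$ and $\Theta''=-e'(\sigma)$. Moreover $\Theta(\sigma)=S(E_1)$, because as functions of $E_1$ both sides have derivative $\sigma(E_1)$ and vanish at $e_0$. Laplace's method now gives
\[
g(E_1/\eps)=\zeta_\eps'\,e^{iS(E_1)/\eps}\big((ie'(\sigma))^{-1/2}\,\W(\sigma)\rho\phi(\sigma)+o(1)\big).
\]
Finally $u_{E_1}=\pm e'(\sigma)^{-1/2}\phi(\sigma)$ by (\ref{normal}) and (\ref{phi}).
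\end{proof}

\subsection{The Frozen Equation}\label{secfrozen}

Let $J'=[E_1,\overline E+\delta]$ and $J=[E_-,E_+]$, where $e_0<E_-<E_1$. Let $J''$ be a compact interval in the interior of $J$ which contains $J'$ in its interior. Fix $\eta\in(0,b_1/4)$ as in Lemma \ref{curve} (c). We now remove the full exponential from $g$, and give the letters $v,K,F$ a new meaning. Put
\[
v(\xi)=\overline{\zeta_\eps''}\,e^{-iS(\eps\xi)/\eps}g(\xi)\quad\text{for }\eps\xi\in J,\qquad v(\xi)=0\quad\text{otherwise}.
\]
In the kernels and estimates for $v$, the functions $\sigma,G,\ell,r$ are extended continuously from $J$ to $\R$ by constants. Define
\[
K(\xi,\xi')=w(\xi-\xi')\exp\Big(-i\int_{\xi'}^\xi\sigma(\eps\tau)\,d\tau\Big)G(\eps\xi'),\qquad F=v+Kv .
\]
Then, for every $\theta>0$,
\begin{equation}\label{crude}
\|v(\xi)\|\le C_\theta e^{\theta/\eps},\qquad
\|F(\xi)\|\le C_\theta e^{\theta/\eps}e^{-b_1\dist(\xi,\,\partial J/\eps)} .
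\end{equation}
The first bound is (\ref{ag1}). For $\eps\xi\notin J$ the second follows from the first. For $\eps\xi\in J$, equation (\ref{eq}) shows that $F(\xi)$ consists of the contributions of $f$ and of the region $\eps\xi'\notin J$. These are bounded by Lemma \ref{inteq} and by
\[
e^{A(\eps\xi)/\eps}\|g(\xi')\|\le C_\theta e^{\theta/\eps}e^{\bar y|\xi-\xi'|}.
\]

By Lemma \ref{curve} (b) the function $q=|\sigma'|+\|\ell'\|+\|G'\|$ is integrable on $\R$. This is all that we use about the threshold. We measure the local variation of the coefficients and the local size of $v$ by
\[
\omega(\xi_0)=\int e^{-\eta|\tau-\xi_0|}\,\eps q(\eps\tau)\,d\tau,\qquad
m(\xi_0)=\sup_\xi e^{-\eta|\xi-\xi_0|}\|v(\xi)\| .
\]
Since $q\in L^1$,
\begin{equation}\label{omega}
\int\omega\,d\xi\le C,\qquad\sup\omega\to0,\qquad\text{and hence}\quad\int\omega^2d\xi\to0 .
\end{equation}
Let $E=\eps\xi_0$. Each of $\sigma,\ell,G$ changes by at most $\omega(\xi_0)e^{\eta|\tau-\xi_0|}$ between $E$ and $\eps\tau$. So the frozen kernel $K_E(t)=w(t)e^{-i\sigma(E)t}G(E)$ satisfies, with $t=\xi-\xi'$,
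\begin{equation}\label{KKE}
\|K(\xi,\xi')-K_E(t)\|\le C\omega(\xi_0)\,e^{\eta|\xi-\xi_0|}\,(1+|t|)e^{-(b_1-\eta)|t|}.
\end{equation}

\begin{lem}[Local Form of $v$]\label{local}
For every $\xi_0$ with $E=\eps\xi_0\in J''$ there is $\gamma(\xi_0)\in\mathbb C$ such that for all $\xi$
\[
\|v(\xi)-\gamma(\xi_0)r(E)\|\le C\big(\omega(\xi_0)m(\xi_0)+e^{-c/\eps}\big)\,e^{2\eta|\xi-\xi_0|}.
\]
In particular $|\gamma(\xi_0)|\le C(1+m(\xi_0))$.
\end{lem}

\begin{proof}
Put $h=v+K_E*v=F+K_E*v-Kv$. By (\ref{KKE}), and by (\ref{crude}) with $\theta$ small,
\begin{equation}\label{h}
\|h(\xi)\|\le C\big(\omega(\xi_0)m(\xi_0)+e^{-c/\eps}\big)e^{2\eta|\xi-\xi_0|}.
\end{equation}
Since $v$ has compact support, $h$ also decays like $e^{-b_1|\xi|}$ for each fixed $\eps$.

The symbol of $1+K_E*$ is $T(\sigma(E)+z,E)$. By Lemma \ref{curve} (c), Lemma \ref{grushin} (b) and (\ref{Tinv}), its inverse has only one singularity in $|\im z|\le3\eta$. This is a simple pole at $z=0$, with a residue $\Pi$ whose range lies in $\mathbb Cr(E)$. Define
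\[
\Lambda_\pm(t)=\frac1{2\pi}\int_{\im z=\pm3\eta}e^{izt}\big(T(\sigma(E)+z,E)^{-1}-1\big)\,dz .
\]
Then $\|\Lambda_\pm(t)\|\le Ce^{\mp3\eta t}$, uniformly in $E\in J$, and $\Lambda_--\Lambda_+=i\Pi$. Thus $\|\Pi\|\le C$ and
\[
\Lambda_+=\Lambda_0-i\Pi\,1_{t<0},\qquad\|\Lambda_0(t)\|\le Ce^{-3\eta|t|}.
\]
Fourier transformation on the line $\im z=3\eta$ gives $v=h+\Lambda_+*h$. This holds at every point, since $v-h$ is continuous. Hence
\[
v(\xi)=-i\Pi\int_{\xi_0}^\infty h\;+\;\Big(h(\xi)+(\Lambda_0*h)(\xi)+i\Pi\int_{\xi_0}^\xi h\Big).
\]
The first term has the form $\gamma(\xi_0)r(E)$, and the bracket is estimated by (\ref{h}). The bound on $\gamma$ follows on taking $\xi=\xi_0$, because $\inf_J\|r\|>0$.
\end{proof}

\subsection{Conservation of the Flux}\label{secflux}

The function $\ell(\eps\xi)$ almost solves the transposed equation. Its defect is
\[
Z(\xi)=\ell(\eps\xi)+\int K(\xi+t,\xi)^T\,\ell(\eps\xi+\eps t)\,dt .
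\]

\begin{lem}[Cancellation of the First Order]\label{cancel}
We have $\|Z(\xi)\|\le C\omega(\xi)$, and $\int|(Z(\xi),r(\eps\xi))|\,d\xi\to0$ as $\eps\to0$.
\end{lem}

\begin{proof}
Put $E=\eps\xi$. If all coefficients are frozen at $E$, then $Z$ becomes $\ell+G\W(\sigma)\ell$, which vanishes by (\ref{lr}). So the first claim follows from (\ref{KKE}).

Using (\ref{w}) and (\ref{lr}) we find
\[
\eps^{-1}(Z(\xi),r(E))=-\int\big(e^{-i\sigma(E)t}w(t)\ell(E),\,X_\eps(E,t)\big)\,dt ,
\]
where
\[
X_\eps(E,t)=\frac1\eps\Big[\ell(E+\eps t)\exp\Big(-i\int_0^t\big(\sigma(E+\eps\tau)-\sigma(E)\big)d\tau\Big)-\ell(E)\Big].
\]
The functions $\ell$ and $\sigma$ are integrals of their derivatives, which lie in $L^1$. Their difference quotients therefore converge in $L^1(dE)$. Hence, for each $t$,
\[
X_\eps(\cdot,t)\to t\ell'-\tfrac i2t^2\sigma'\ell\quad\text{in }L^1(dE).
\]
The $L^1(dE)$ norm of $e^{-i\sigma t}X_\eps(\cdot,t)$ is at most $C(1+t^2)e^{\bar y|t|}$, so we may take the limit under the $t$-integral. By (\ref{w}),
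\begin{equation}\label{moments}
\int te^{-i\sigma t}w(t)\,dt=i\W'(\sigma),\qquad\int t^2e^{-i\sigma t}w(t)\,dt=-\W''(\sigma).
\end{equation}
Thus $\eps^{-1}(Z,r)$ converges in $L^1(dE)$ to
\[
-i(\W'(\sigma)\ell,\ell')-\frac i2\sigma'(\W''(\sigma)\ell,\ell)=-\frac i2\frac d{dE}\big(\ell,\W'(\sigma)\ell\big).
\]
This is zero by (\ref{lr}). Since $d\xi=dE/\eps$, the second claim follows.
\end{proof}

\begin{lem}[Constancy of the Amplitude]\label{flux}
Uniformly for $\xi_1<\xi_2$ in $J''/\eps$,
\[
|\gamma(\xi_2)-\gamma(\xi_1)|\le o(1)\Big(1+\sup_{[\xi_1,\xi_2]}m\Big).
\]
\end{lem}

\begin{proof}
Define the flux through $\xi_0$ by
\[
j(\xi_0)=\iint\big(1_{\xi>\xi_0}-1_{\xi'>\xi_0}\big)\,\big(\ell(\eps\xi),K(\xi,\xi')v(\xi')\big)\,d\xi\,d\xi' .
\]
Pair $v+Kv=F$ with $\ell(\eps\xi)$ and integrate over $[\xi_1,\xi_2]$. By Fubini's theorem,
\[
j(\xi_2)-j(\xi_1)=\int_{\xi_1}^{\xi_2}(Z,v)\,d\xi-\int_{\xi_1}^{\xi_2}(\ell,F)\,d\xi .
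\]
The last integral is exponentially small by (\ref{crude}). Lemmas \ref{local} and \ref{cancel} give
\[
|(Z,v)|\le C(1+m)\big(|(Z,r)|+\omega^2+\omega e^{-c/\eps}\big).
\]
By (\ref{omega}) and Lemma \ref{cancel}, the integral of the last factor tends to zero. Hence $|j(\xi_2)-j(\xi_1)|\le o(1)(1+\sup_{[\xi_1,\xi_2]} m)$.

It remains to compare $j$ with $\gamma$. Let $E=\eps\xi_0\in J''$. In the integral for $j(\xi_0)$, the point $\xi_0$ lies between $\xi$ and $\xi'$. For fixed $t=\xi-\xi'$, the difference of indicator functions has integral $t$. Replace $\ell(\eps\xi)$ by $\ell(E)$, then $K$ by $K_E$, and then $v$ by $\gamma(\xi_0)r(E)$. By (\ref{KKE}), Lemma \ref{local} and $3\eta<b_1$, the total error is $O(\omega(\xi_0)m(\xi_0)+e^{-c/\eps})$. By (\ref{lr}) and (\ref{moments}), the main term is
\[
\gamma(\xi_0)\int t\,\big(\ell,K_E(t)r\big)\,dt=-\gamma(\xi_0)\big(\ell,i\W'(\sigma)\ell\big)=-i\gamma(\xi_0).
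\]
This proves the lemma.
\end{proof}

\subsection{Control of $g$ up to and Beyond the Threshold}\label{secend}

\begin{lem}[Leading Term of $g$]\label{lead}
Uniformly for $E\in J'$,
\[
g(E/\eps)=\zeta_\eps''\,e^{iS(E)/\eps}\big(r(E)+o(1)\big).
\]
\end{lem}

\begin{proof}
Put $n(\xi)=e^{\eta\dist(\xi,\,J'/\eps)}$ and $m_*=\sup_\xi\|v(\xi)\|/n(\xi)$. This number is finite, and $m\le m_*n$. For $\eps\xi\notin J''$ we have $\|v(\xi)\|/n(\xi)\to0$ uniformly, by (\ref{crude}) with $\theta$ small.

Let $\xi_1=E_1/\eps$. Lemmas \ref{start} and \ref{local} give $|\gamma(\xi_1)-1|\le o(1)(1+m_*)$. Between $\xi_1$ and any $\xi$, the function $n$ is at most $n(\xi)$. Lemmas \ref{flux} and \ref{local} therefore yield
\begin{equation}\label{close}
\|v(\xi)-r(\eps\xi)\|\le o(1)(1+m_*)\,n(\xi)\qquad(\eps\xi\in J'').
\end{equation}
Altogether $m_*\le C+o(1)m_*$, so $m_*$ is bounded. Since $n=1$ on $J'/\eps$, the claim follows from (\ref{close}).
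\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Duhamel's formula,
\[
\Psi=\phi_\infty-\frac i\eps\int e^{iH_\infty s/\eps}\rho\,\W(s)\rho\psi(s)\,ds .
\]
Put $h_E=(1+\V(\infty)G_0(E))^{-1}g(E/\eps)$. Lemma \ref{res} (d) and the intertwining property of $\Omega_+$ give
\begin{equation}\label{amp}
a_\eps(k)=-i\sqrt{2\pi/\eps}\,(2\pi)^{-d/2}\big(\rho e^{-ik\cdot x},h_{k^2}\big).
\end{equation}
Since $G_0\V(\sigma)\ell=-\ell$, we have $(1+\V(\infty)G_0)\V(\sigma)\ell=r$. So Lemma \ref{lead} says that
\[
h_E=\zeta''_\eps\,e^{iS(E)/\eps}\big(\V(\sigma(E))\ell(E)+o(1)\big).
\]
As $\rho\V\ell=Vu_E$, this is the asserted formula for $a_\eps$.

Integrate $|a_\eps|^2$ over the sphere $k^2=E$. By (\ref{amp}) and Stone's formula for $-\Delta$,
\begin{equation}\label{dens}
\frac{dP}{dE}=\frac2\eps\,\im\big(\overline{h_E},G_0(E)h_E\big).
\end{equation}
Using $G_0\V\ell=-\ell$ once more gives (\ref{spectrum}).
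\end{proof}

\begin{proof}[Proof of Corollary \ref{total}]
By (\ref{dens}) and (\ref{ag2}), the region $k^2>\delta$ contributes at most $C_\theta e^{2(\theta-A(\delta))/\eps}$ to $P(\eps)$. This is negligible for small $\theta$, because $A(\delta)>A(0)$.

For $k^2\le\delta$ we have $A(k^2)-A(0)\ge ck^2$, and $A(k^2)-A(0)=y_*k^2+o(k^2)$ as $k\to0$. By Theorem \ref{main} and dominated convergence,
\[
\frac\eps{2\pi}\,e^{2A(0)/\eps}\,|a_\eps(\sqrt\eps\,k)|^2\to(2\pi)^{-d}\,|Q_*|^2e^{-2y_*k^2}\quad\text{in }L^1(\R^d).
\]
The integral of $(2\pi)^{-d}e^{-2y_*k^2}$ is $(8\pi y_*)^{-d/2}$. This proves (\ref{Pd}) and the Gaussian limit. Formula (\ref{Q3}) follows from Lemma \ref{grushin} (c) and (\ref{normal}), since $d\sigma/d\kappa=-\partial_\kappa D/\partial_sD$.
\end{proof}

\section{Verification of Condition \ref{cond} (iii)}\label{secprop}

\begin{proof}[Proof of Proposition \ref{LZ}]
Lemma \ref{grushin} uses only Condition \ref{cond} (i). Apply it at $s=E=\lambda=0$, with $E=-\kappa^2$ and with $\lambda$ as a further parameter. The function $D(s,\kappa,\lambda)$ is holomorphic in $s$, and $D$ and $\partial_\kappa D$ are jointly continuous. By hypothesis (b) and Lemma \ref{grushin} (c), $D_1:=\partial_\kappa D(0,0,0)\ne0$.

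For small $\lambda>0$ and real $s$ near $0$ we have $D(s,\kappa_\lambda(s),\lambda)=0$, and $\kappa_\lambda'(0)=0$. Hence at $(0,\kappa_0,\lambda)$
\[
D=\partial_sD=0,\qquad\partial_s^2D=-\kappa_\lambda''(0)\,\partial_\kappa D .
\]
Letting $\lambda\to0$ shows that $D(\cdot,0,0)$ has a zero of order exactly two at $0$. Taylor's formula gives, as $(s,\kappa,\lambda)\to0$,
\begin{align*}
D&=(D_1+o(1))(\kappa-\kappa_0)-(c_2D_1+o(1))s^2,\\
\partial_sD&=-(2c_2D_1+o(1))s+O(|\kappa-\kappa_0|).
\end{align*}

Let $0\le\kappa<\kappa_0$ and let $\lambda$ be small. By Rouch\'e's theorem, $D(\cdot,\kappa,\lambda)$ has exactly two zeros in a fixed small disc, counted with multiplicity, and they tend to $0$ with $\lambda$. They satisfy $c_2s^2=-(\kappa_0-\kappa)(1+o(1))$, so they are not real. For $E\le0$ the set of transition points is invariant under complex conjugation. Hence the two zeros are simple, and exactly one lies in the upper half plane.

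All transition points outside the disc keep a fixed distance from the real axis. Otherwise a subsequence would converge in $\R\cup\{\infty\}$ as $\lambda\to0$, contrary to (b). This proves Condition \ref{cond} (iii). We also obtain, uniformly in $\kappa$,
\[
y(-\kappa^2)\sim\Big(\frac{\kappa_0-\kappa}{c_2}\Big)^{1/2},\qquad
\Big|\frac{d\sigma}{d\kappa}\Big|_{\kappa=0}\sim\frac1{2c_2y_*}.
\]
By Corollary \ref{total},
\[
A_\lambda=\int_0^{\kappa_0}2\kappa\,y(-\kappa^2)\,d\kappa,\qquad
B_\lambda=\sqrt\pi\,(2y_*)^{-3/2}\Big|\frac{d\sigma}{d\kappa}\Big|_{\kappa=0}.
\]
The stated asymptotics follow, using $\int_0^12t\sqrt{1-t}\,dt=8/15$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{well}]
Put $\mu(s)=\mu_0/(1+s^2)$. Condition \ref{cond} (i) holds with $\alpha=1$ and any $b<1$. For $E\le0$, a point $s$ is a transition point if and only if $(1-\mu(s))\nu_j(E)=1$ for some $j$. This forces $\mu(s)$ to be real. In $|\im s|<1$ that happens only on the real and imaginary axes, where $\mu\ge0$. Since $\nu_2(E)\le\nu_2(0)<1$, only $j=1$ can occur.

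The kernel of $(-\Delta-E)^{-1}$ is strictly positive. So $\nu_1(E)$ is simple, and the corresponding $u$ is a multiple of a positive function. Moreover $\nu_1$ is continuous and strictly increasing, and $\nu_1(-\infty)=0$.

For real $s$ the only negative eigenvalue is therefore given by $(1-\mu(s))\nu_1(e(s))=1$, and there is no real transition point for $E=0$. The eigenvalue is maximal only at $s=0$, and $e''(0)=\mu''(0)\int U\phi^2<0$. This is Condition \ref{cond} (ii).

For $e_0<E\le0$ we have $1-1/\nu_1(E)>\mu_0$. The equation $\mu(s)=1-1/\nu_1(E)$ then has exactly one solution with $0\le\im s<1$, namely the stated one. Take $b\in(y(0),1)$. Finally,
\[
\int\partial_sV\,u^2=\mu'(\sigma)\int Uu^2\ne0,\qquad\int Vu=-\nu_1(E)^{-1}\int Uu\ne0 .
\]
So $\sigma(E)$ is simple and $Q_*\ne0$.
\end{proof}

\section{Appendix: Proof of Lemma \ref{super}}

We follow the optimal truncation method of \cite{nenciu,hj02}, keeping track of the decay at infinity. The reduced resolvent satisfies $(H-e)R=1-\phi\,(\phi,\cdot)$ and $(\phi,R\,\cdot)=0$. Put $\phi_0=\phi$ and
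\[
z_{n+1}=iR\phi_n',\qquad\phi_{n+1}(s)=z_{n+1}(s)+\phi(s)\int_{-\infty}^s(\phi',z_{n+1})\,ds' .
\]
Since $(\phi,\phi')=0$ and $(\phi,z_{n+1})=0$, we have $(\phi,\phi_n')=0$ for all $n$. Hence $(H-e)\phi_{n+1}=i\phi_n'$.

For $0\le t\le2a$ let $\|z\|_t=\sup_{|\im s|\le t}(1+|s|)^{1+\alpha}\|z(s)\|$. By (\ref{phi}) and Cauchy's estimate there is $C_1$, independent of $n$, $t$ and $h\in(0,t]$, such that
\[
\|\phi_{n+1}'\|_{t-h}\le C_1h^{-1}\|\phi_n'\|_t,\qquad
\sup_{|\im s|\le t}\|\phi_{n+1}(s)\|\le C_1\|\phi_n'\|_t .
\]
Take $N=\lfloor a/(2C_1\eps)\rfloor$ and $h=a/N$. Then $\eps^n\|\phi_n'\|_{2a-nh}\le C2^{-n}$ for $n\le N$. So $\phi^\eps=\sum_{n=0}^N\eps^n\phi_n$ satisfies $\|\phi^\eps-\phi\|\le C\eps$ on $|\im s|\le a$, and
\[
\big(i\eps\partial_s-H+e\big)\phi^\eps=i\eps^{N+1}\phi_N' .
\]
As $s\to-\infty$, we have $\phi^\eps(s)\to\phi_\infty$, and $\int_0^s(e-e(\infty))$ converges. We can therefore choose $\zeta_\eps'$ so that the difference in Lemma \ref{super} tends to zero at $-\infty$. By Duhamel's formula and unitarity, its norm is then at most
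\[
\eps^N\int_\R\|\phi_N'(s)\|\,ds\le C2^{-N}\le Ce^{-c_0/\eps}.
\]
This proves the lemma.\hfill$\square$

\end{document}
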